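# Large deviations for elastic gradient Gibbs measures without the no-Lavrentiev-gap hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotecký and Luckhaus proved a large deviation principle for $\mathbb R^m$-valued gradient fields on $\mathbb Z^d$ with non-convex potentials of $(p,r)$-growth. They assumed that $1/p-1/r<1/d$ and, if $p<r$, that the limiting free energy has no Lavrentiev gap. We prove that the second assumption holds automatically when $m\neq2$, and also when $m=2$ and the potential is reflection invariant. For $m=2$ we construct a potential satisfying all their other assumptions for which the conclusion is false. We also enlarge the exponent range to $1/p-1/r<1/(d-1)$, and remove the exponent restriction for a class of pair and many-body potentials.

## 1. Setting and results

### The model

We use the model of [KL]. Let $d\ge2$, $m\ge1$ and $1<p\le r<\infty$. Let $A\subset\mathbb Z^d$ be a finite set containing $0,\pm e_1,\dots,\pm e_d$, and put $R=\operatorname{diam}A$. The potential $U:(\mathbb R^m)^A\to[0,\infty)$ is Borel and invariant under adding a constant vector. Throughout we assume, for all $X,Y,Z$ and $s\in[0,1]$,

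$$U(X)\ge c\sum_{k=1}^d|X(e_k)-X(0)|^p,\tag{A1}$$

$$U(sX+(1-s)Y+Z)\le C\Big(1+U(X)+U(Y)+\sum_{i\in A}|Z(i)|^r\Big).\tag{A2}$$

We call $U$ *frame-indifferent* if $U(OX)=U(X)$ for all $O\in SO(m)$. This is a standing assumption in [KL]. We assume it only where stated.

For finite $\Lambda\subset\mathbb Z^d$ put
$$\Lambda^\circ=\{j:j+A\subset\Lambda\},\qquad \partial\Lambda=\{i\in\Lambda:\operatorname{dist}(i,\mathbb Z^d\setminus\Lambda)\le R\},$$
$$U_j(X)=U(X(j+\cdot)),\qquad H_\Lambda=\sum_{j\in\Lambda^\circ}U_j .$$
A configuration $X$ on $\Lambda$ is *clamped to* $Y$ if $|X-Y|<1$ on $\partial\Lambda$.

For $F\in\mathbb R^{m\times d}$ let $L_F(i)=Fi$. Let $Q_N=\{1,\dots,N\}^d$, and let $\Xi_N(F)$ be the integral of $e^{-H_{Q_N}}$ over the configurations clamped to $L_F$. The free energy
$$W(F)=-\lim_{N\to\infty}N^{-d}\log\Xi_N(F)$$
exists by subadditivity, with no restriction on the exponents [KL, Proposition 1.2].

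Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $u\in W^{1,r}(\mathbb R^d;\mathbb R^m)$ have compact support. Put $\Omega_\varepsilon=\mathbb Z^d\cap\varepsilon^{-1}\Omega$. Let $u^\varepsilon(i)$ be $\varepsilon^{-1}$ times the mean of $u$ over $\varepsilon i+[-\varepsilon/2,\varepsilon/2]^d$. Extend configurations on $\Omega_\varepsilon$ by $u^\varepsilon$, and let $\Pi_\varepsilon X$ be the piecewise affine interpolant of $\varepsilon i\mapsto\varepsilon X(i)$ on the standard triangulation. Define a measure on $W^{1,p}(\Omega;\mathbb R^m)$ by
$$\mathcal Z_\varepsilon(\mathcal S)=\int_{X\text{ clamped to }u^\varepsilon}\mathbf 1\{\Pi_\varepsilon X\in\mathcal S\}\,e^{-H_{\Omega_\varepsilon}(X)}\,dX .$$
Its total mass is $|\mathcal Z_\varepsilon|$, and the Gibbs measure is $\mu_\varepsilon=\mathcal Z_\varepsilon/|\mathcal Z_\varepsilon|$. Finally, let
$$\mathcal F(v)=\int_\Omega W(\nabla v)\quad\text{if }v\in u+W^{1,p}_0(\Omega),\qquad \mathcal F(v)=\infty\quad\text{otherwise}.$$

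### Previous results

The main theorem of Kotecký and Luckhaus [KL, Theorem 1.7] is the large deviation principle (LDP) for $\mu_\varepsilon$ in the weak topology, with speed $\varepsilon^{-d}$ and rate $\mathcal F-\inf_{u+W_0^{1,r}}\mathcal F$. It requires frame indifference and $1/p-1/r<1/d$. Unless $p=r$, it also *assumes* that $\mathcal F$ has no Lavrentiev gap. That assumption implies:

**(NG)** Every $v$ with $\mathcal F(v)<\infty$ is the $L^1$-limit of maps $v_n\in u+W_0^{1,r}(\Omega)$ with $\limsup\mathcal F(v_n)\le\mathcal F(v)$.

This is a condition on $W$, which is not known explicitly.

Cicalese, Gloria and Ruf [CGR] extended the LDP to random graphs, and Runa [Ru] obtained integral representations for long-range and inhomogeneous interactions. Their Sobolev-space results assume the same growth exponent from above and below. For scalar fields, earlier LDPs are in [DGI, Sh].

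In the calculus of variations, Koch, Ruf and Schäffner [KRS] exclude the gap when $1/p-1/r\le1/(d-1)$ for integrands comparable to a convex function. See [APS] for related approximation results under a strengthened doubling condition. Assumption (A2) gives neither comparability with a convex function nor doubling.

The statement in [KL] allows $u\in W^{1,p}$, but the lower bound there (Theorem 1.6(b)) is proved for $W^{1,r}$ profiles. For rougher data $\mathcal F$ can be identically infinite. We therefore take $u\in W^{1,r}$.

### New results

Call $U$ a *cluster potential* if $U(X)=\sum_{\emptyset\ne E\subset A}U^E(X|_E)$, where $U^E\ge0$ and
$$C^{-1}g_E(\operatorname{diam}X(E))\le 1+U^E(X|_E)\le C\,g_E(\operatorname{diam}X(E)).$$
Here $g_E:[0,\infty)\to[1,\infty)$ is convex and nondecreasing, with $g_E(s+1)\le Cg_E(s)$. Examples are sums of non-convex pair potentials, each with its own growth exponent greater than $1$.

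Consider the following cases:

- **(a)** $m=1$;
- **(b)** $m\ge3$ and $U$ is frame-indifferent;
- **(c)** $m=2$ and $U$ is $O(2)$-invariant;
- **(d)** $U$ is a cluster potential;
- **(e)** $p=r$.

**Theorem 1 (LDP).** *Assume*
$$\frac1p-\frac1r<\frac1{d-1},\qquad\text{or that $U$ is a cluster potential.}\tag{E}$$
*In each of the cases (a)–(e), and more generally whenever (NG) holds,*
$$\lim_{\varepsilon\to0}\varepsilon^d\log|\mathcal Z_\varepsilon|=-\min\mathcal F,$$
*and $\mu_\varepsilon$ satisfies the LDP with speed $\varepsilon^{-d}$ and good rate function $I=\mathcal F-\min\mathcal F$. That is, for open $\mathcal O$ and closed $\mathcal C$,*
$$\liminf_{\varepsilon\to0}\varepsilon^d\log\mu_\varepsilon(\mathcal O)\ge-\inf_{\mathcal O}I,\qquad \limsup_{\varepsilon\to0}\varepsilon^d\log\mu_\varepsilon(\mathcal C)\le-\inf_{\mathcal C}I .$$
*This holds for both the weak topology and the $L^1$ topology on $W^{1,p}(\Omega;\mathbb R^m)$.*

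Condition (E) is automatic if $d=2$ or $p\ge d-1$. For example, if $d=m=3$ and $p=2$, then [KL] needs $r<6$ and the no-gap hypothesis, while Theorem 1 needs neither. In cases (a)–(e) the theorem also gives concentration of $\mu_\varepsilon$ on the minimisers of $\mathcal F$. This conclusion is conditional in the Young–Gibbs theorem [KL, Theorem 1.10].

**Theorem 2 (no gap).** *In each of the cases (a)–(e), and for all $1<p\le r<\infty$, every $v\in u+W_0^{1,p}(\Omega)$ is the $W^{1,p}$-limit of maps $v_n\in u+C_c^\infty(\Omega)$ with $\mathcal F(v_n)\to\mathcal F(v)$.*

**Theorem 3 (failure for $m=2$).** *Let $d=m=2$, $p=5/4$ and $r=3$, so that $1/p-1/r<1/d$. There is a continuous frame-indifferent $U$ satisfying (A1) and (A2) with the following property. For every $\Omega$, every $u$ and every constant $c_0$, the large deviation lower bound with $I=\mathcal F-c_0$ is false in both topologies. In particular, (NG) fails.*

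Thus the no-gap hypothesis can be deleted from the theorem of [KL] exactly when $m\ne2$. We do not know whether $1/(d-1)$ is optimal for general many-body potentials.

The main new observation is Lemma 7: rank-one convexity, rotation invariance and (A2) together force a Jensen inequality after an arbitrarily small contraction. The proof of Lemma 8 combines De Giorgi's slicing, a standard truncation in the target, and cut-offs that vary only on good shells. The last idea comes from [BC, BS, RS, KRS]. The counterexample uses a staircase laminate, a device due to Faraco [Fa].

## 2. Elementary bounds

Let $\omega$ be the volume of the unit ball of $\mathbb R^m$, and let $\mathcal B(v,\sigma)$ be the open $L^1(\Omega)$-ball of radius $\sigma$ about $v$. Matrices carry the Frobenius norm. We often use that
$$j\notin\Lambda^\circ\quad\Longrightarrow\quad (j+A)\cap\Lambda\subset\partial\Lambda.\tag{2.1}$$

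For $0<a\le1$ put $D_a=\max\{1,\omega,\int_{\mathbb R^m}e^{-ac|\xi|^p}d\xi\}$, and let $D=D_{1/2}$. Then $D_a\le D_1a^{-m/p}$.

**Lemma 4.** *Let $B\subset\Lambda$ and fix $X$ off $B$. Restrict each $X(i)$, $i\in B\cap\partial\Lambda$, to a given ball of radius $t\ge1$. Then*
$$\int\exp\Big(-a\sum_{j\in B\setminus\partial\Lambda}U_j(X)\Big)\,dX_B\le D_a^{|B|}\,t^{m|\partial\Lambda|}.$$

*Proof.* Fix the values on $B\cap\partial\Lambda$, and use $X(j+e_1)-X(j)$, $j\in B\setminus\partial\Lambda$, as variables. This change of variables is triangular with Jacobian $\pm1$. Apply (A1), then integrate over $B\cap\partial\Lambda$. ∎

Define
$$W_0(F)=\limsup_{N\to\infty}N^{-d}\inf\{H_{Q_N}(X):X\text{ clamped to }L_F\},\qquad f=W+\log D+1.$$

**Lemma 5.** *We have*
$$1+\tfrac12W_0\le f\le C(1+W_0),\tag{2.2}$$
$$C^{-1}|F|^p\le f(F)\le C(1+U(L_F))\le C'(1+|F|^r).\tag{2.3}$$
*If $s_l\ge0$ and $\sum_{l=1}^n s_l\le1$, then*
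$$f\Big(\sum_{l=1}^ns_lF_l+Z\Big)\le C_n\Big(\sum_{l=1}^nf(F_l)+|Z|^r\Big).\tag{2.4}$$
*In cases (a)–(e), every rank-one orthogonal projection $P$ of $\mathbb R^m$ satisfies*
$$f(PF)\le Cf(F).\tag{2.5}$$

*Proof.* Lemma 4 gives $\Xi_N(F)\le e^{-\frac12\inf H}D^{N^d}$, where the infimum is over clamped configurations. This proves the first inequality in (2.2).

For the second, let $X_0$ be clamped to $L_F$. Consider all $X$ with $|X-L_F|<1$ on $\partial Q_N$ and $|X-X_0|<1$ elsewhere. They form a set of volume $\omega^{N^d}$. They satisfy $|X-X_0|<2$, so $H(X)\le C(N^d+H(X_0))$ by (A2). This proves (2.2).

The upper bounds in (2.3) follow from $W_0(F)\le U(L_F)$ and (A2). For the lower bound, extend a clamped $X$ by $L_F$. Then
$$\sum_{j\in\mathbb Z^d}\big(X(j+e_k)-X(j)-Fe_k\big)=0.$$
By (2.1), the terms with $j\notin Q_N^\circ$ contribute $O(N^{d-1})$. Jensen's inequality and (A1) give $W_0(F)\ge c\sum_k|Fe_k|^p$.

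If $X,X'$ are clamped to $L_F,L_{F'}$, then $sX+(1-s)X'+L_Z$ is clamped to $L_{sF+(1-s)F'+Z}$. Hence (A2) and (2.2) give
$$f(sF+(1-s)F'+Z)\le C(f(F)+f(F')+|Z|^r).$$
Iterating, with $0$ as an additional point, gives (2.4).

In a suitable orthonormal basis, $P=\operatorname{diag}(1,0,\dots,0)$. If $m\ge3$, this is the average of the matrices $\operatorname{diag}(1,\pm1,\dots,\pm1)$ of determinant $1$. If $m=2$, it is the average of the identity and a reflection. So (A2) gives $U(PX)\le C(1+U(X))$ in cases (b) and (c). The same bound is trivial in case (a), and holds in case (d) because $P$ does not increase diameters. If $X$ is clamped to $L_F$, then $PX$ is clamped to $L_{PF}$, so (2.5) follows from (2.2). In case (e), use (2.3). ∎

## 3. The lower bound for regular profiles

This section uses only (A1) and (A2).

**Proposition 6.** *$W$ is continuous and quasiconvex, hence rank-one convex. For $v\in u+W_0^{1,r}(\Omega)$ and $\sigma>0$,*
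$$\liminf_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(v,\sigma))\ge-\mathcal F(v).\tag{3.1}$$

*Proof.* **Step 1: pasting.** Let $w\in W^{1,r}(\mathbb R^d)$ equal $u$ outside a compact subset of $\Omega$. Suppose $w$ is affine, with gradient $F_k$, on each of finitely many disjoint open sets $O_k\subset\Omega$. Put $O=\bigcup O_k$. We claim that
$$\liminf_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(w,\sigma))\ge-\sum_k|O_k|W(F_k)-C\int_{\Omega\setminus O}(1+|\nabla w|^r),\tag{3.2}$$
with $C$ depending only on $U$.

Fix $N$. Choose $M\ge1$ so that, for each $k$, configurations with $\max|X-L_{F_k}|\le M$ contribute at least half of $\Xi_N(F_k)$. Put $R_1=R+\sqrt d$. Call a cube $z+Q_N$, $z\in N\mathbb Z^d$, a *$k$-block* if the $R_1$-neighbourhood of its convex hull lies in $\varepsilon^{-1}O_k$. On a $k$-block, $w^\varepsilon-L_{F_k}$ is constant.

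Restrict the integral to those $X$ such that:

- on each block, $X$ is clamped to $w^\varepsilon$ and $|X-w^\varepsilon|\le M$;
- at all other sites, $|X-w^\varepsilon|<1$.

For small $\varepsilon$, these $X$ are clamped to $u^\varepsilon$ on $\Omega_\varepsilon$. They also satisfy $\Pi_\varepsilon X\in\mathcal B(w,\sigma)$, because $\Pi_\varepsilon w^\varepsilon\to w$ in $L^1$.

If $j+A$ is not contained in a block, then $|X-w^\varepsilon|<1$ on $j+A$ by (2.1). By (A2) and Jensen's inequality,
$$U_j(X)\le C\Big(1+\sum_{a\in A}|w^\varepsilon(j+a)-w^\varepsilon(j)|^r\Big)\le C\varepsilon^{-d}\int_{|x-\varepsilon j|<\varepsilon R_1}(1+|\nabla w|^r).$$
Those $j$ which belong to a block lie in its boundary layer, and contribute at most $C_w\varepsilon^{-d}/N$ in total. For the remaining $j$, the balls of integration have bounded overlap and lie in a $CN\varepsilon$-neighbourhood of $\overline\Omega\setminus O$.

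After these terms are bounded, the integral factorises over the blocks and the remaining sites. So the left side of (3.2) is at least
$$\sum_k|O_k|N^{-d}\log\big(\tfrac12\Xi_N(F_k)\big)-\frac{C_w}N-C\int_{\Omega\setminus O}(1+|\nabla w|^r).$$
Letting $N\to\infty$ proves (3.2).

**Step 2: continuity.** Take $\Omega=(0,1)^d$, $u(x)=Fx$ near $\overline\Omega$, and $\varepsilon=1/(N+1)$. Then $|\mathcal Z_\varepsilon|=\Xi_N(F)$. Let $0<h=|F'-F|<1/4$. Choose a cut-off $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $(h,1-h)^d$, with $|\nabla\zeta|\le C/h$. Applying (3.2) to $w=u+\zeta(x)(F'-F)x$ gives
$$W(F)\le(1-2h)^dW(F')+C(1+|F|^r)h.$$
Since $W$ is locally bounded and $F,F'$ can be interchanged, $W$ is continuous. By (2.3), $\mathcal F$ is then norm-continuous on $u+W_0^{1,r}$.

**Step 3: conclusion.** It suffices to prove (3.1) for $v\in u+C_c^\infty(\Omega)$. Take piecewise affine $v_n\to v$ in $W^{1,r}(\mathbb R^d)$, an open set $O\Subset\Omega$, and $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $O$. Apply (3.2) to $v+\zeta(v_n-v)$ with radius $\sigma/2$. Let $n\to\infty$, and then $O\uparrow\Omega$. This gives (3.1).

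In the setting of Step 2, (3.1) gives $W(F)\le\int_{(0,1)^d}W(F+\nabla\varphi)$ for all $\varphi\in W_0^{1,r}$. This is quasiconvexity. ∎

## 4. Absence of the gap

**Lemma 7 (Jensen's inequality after contraction).** *Assume (2.5). For every probability measure $\nu$ on $\mathbb R^{m\times d}$ with $\int f\,d\nu<\infty$, and every $\lambda\in(0,1)$,*
$$f\Big(\lambda\int F\,d\nu(F)\Big)\le\frac C{1-\lambda}\int f\,d\nu .$$

*Proof.* Put $t=\int f\,d\nu\ge1$, $\tau=(1-\lambda)/m$ and $S=\{f>t/\tau\}$. Then $\nu(S)\le\tau$.

The matrix $F_0=\int_{S^c}F\,d\nu$ lies in the closed convex hull of $\{f\le t/\tau\}\cup\{0\}$. By Carathéodory's theorem, (2.4) with $n=md+1$, and continuity,
$$f(F_0)\le Ct/\tau.$$

Let $P_1,\dots,P_m$ be the coordinate projections of $\mathbb R^m$, and put $F_k=\lambda\tau^{-1}\int_SP_kF\,d\nu$. Every matrix in the subspace $P_k\mathbb R^{m\times d}$ has rank at most one, so $f$ is convex on that subspace. The measure $\lambda\tau^{-1}\nu|_S$ has mass at most $1$. Jensen's inequality and (2.5) therefore give
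$$f(F_k)\le f(0)+\tau^{-1}\int f(P_kF)\,d\nu\le Ct/\tau .$$

Finally, $\lambda\int F\,d\nu=\lambda F_0+\tau\sum_{k=1}^mF_k$ and $\lambda+m\tau=1$. Apply (2.4). ∎

**Proof of Theorem 2.** If $\mathcal F(v)=\infty$, any approximating sequence works, by Fatou's lemma. For the finite case, equip
$$\mathcal D=\{\phi\in W_0^{1,p}(\Omega):f(\nabla\phi)\in L^1(\Omega)\}$$
with the metric $\|\nabla\phi-\nabla\phi'\|_{L^p}+\|f(\nabla\phi)-f(\nabla\phi')\|_{L^1}$. By Vitali's theorem and (2.3), $\phi_n\to\phi$ in $\mathcal D$ if and only if $\nabla\phi_n\to\nabla\phi$ in measure and $f(\nabla\phi_n)$ is equi-integrable.

It suffices to show that $C_c^\infty(\Omega)$ is dense in $\mathcal D$. Indeed, (2.4) gives $f(F\pm\nabla u)\le C(f(F)+|\nabla u|^r)$. Hence $v-u\in\mathcal D$, and $\phi_n\to v-u$ in $\mathcal D$ implies $\mathcal F(u+\phi_n)\to\mathcal F(v)$.

**Step 1: contraction.** By (2.4), $f(\lambda\nabla\phi)\le Cf(\nabla\phi)$ uniformly in $\lambda\in[0,1]$. So $\lambda\phi\to\phi$ in $\mathcal D$ as $\lambda\uparrow1$.

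**Step 2: bounded maps are dense.** Fix $\lambda\in(0,1)$ and put $\eta=(1-\lambda)/m$. For $t>0$ define
$$T_t(y)=(1+s)^{-1/\eta}\,y,\qquad s=(|y|/t)^\eta .$$
Then $T_t$ is $C^1$, $T_t(0)=0$ and $|T_t|\le t$. With $e=y/|y|$,
$$DT_t(y)=a\,\mathrm{Id}+b\,(\mathrm{Id}-e\otimes e),\qquad a=(1+s)^{-1-1/\eta}\le1,\quad b=sa\le\eta .$$
The last bound follows from Bernoulli's inequality.

The matrix $\mathrm{Id}-e\otimes e$ is a sum of $m-1$ rank-one orthogonal projections, and $\lambda a+\lambda b(m-1)\le1$. By (2.4) and (2.5),
$$f(\lambda DT_t(\phi)\nabla\phi)\le Cf(\nabla\phi).$$
Since $DT_t\to\mathrm{Id}$ pointwise as $t\to\infty$, we get $\lambda T_t(\phi)\to\lambda\phi$ in $\mathcal D$. Now use Step 1.

**Step 3: mollification.** Let $\phi\in\mathcal D$ be bounded, and extend it by zero. Since $\Omega$ is Lipschitz, there are finitely many nonnegative $\zeta_l\in C_c^\infty(\mathbb R^d)$ with sum $1$ near $\overline\Omega$, and probability densities $\chi_l\in C_c^\infty(\mathbb R^d)$, such that
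$$\phi_h=\sum_l\zeta_l\,(\phi*\chi_{l,h})\in C_c^\infty(\Omega)\quad\text{for small }h,\qquad \chi_{l,h}=h^{-d}\chi_l(\cdot/h).$$
(For a boundary chart, take $\chi_l$ supported in a small ball about the inward direction of the chart.)

Then $\phi_h\to\phi$ in $W^{1,p}$. Moreover, $\nabla\phi_h-\sum_l\zeta_l(\nabla\phi*\chi_{l,h})$ is bounded uniformly in $h$, because $\phi$ is bounded. For fixed $\lambda<1$, (2.4) and Lemma 7 give
$$f(\lambda\nabla\phi_h)\le C_\phi\sum_lf(\lambda\nabla\phi*\chi_{l,h})\le\frac{C'_\phi}{1-\lambda}\sum_lf(\nabla\phi)*\chi_{l,h}.$$
The right side converges in $L^1(\Omega)$ as $h\to0$, so the left side is equi-integrable. Thus $\lambda\phi_h\to\lambda\phi$ in $\mathcal D$. Step 1 completes the proof. ∎

## 5. Imposing affine boundary values

Assume (E) in this section. Fix $F$ and write $L=L_F$, $Q=Q_N$ and $H=H_Q$. Put
$$\mathcal N_N(F,\kappa)=\Big\{X:\sum_{i\in Q}|X(i)-L(i)|\le\kappa N^{d+1}\Big\}.$$
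For $B\subset Q$, call $(X',B)$ a *$\gamma$-modification* of $X$ if $|B|\le\gamma N^d$, $X'=X$ off $B$, and
$$H(X'+Z)\le H(X)+\gamma N^d$$
for every $Z$ that vanishes off $B$ and satisfies $|Z|<1$ on $B$.

**Lemma 8.** *For every $M\ge1$ there is $C_1=C_1(U,F,M)\ge1$ with the following property. For each integer $n\ge8$ there is $\kappa\in(0,1]$ such that, for all large $N$, every $X\in\mathcal N_N(F,\kappa)$ with $H(X)\le MN^d$ has a $(C_1/n)$-modification $(X',B)$ with $\partial Q\subset B$ and $X'=L$ on $\partial Q$.*

*Proof.* Constants $C$ may depend on $U,F,M$, but not on $n,\kappa,N$. Put $Y=X-L$.

**Step 1: truncation.** If $1/p-1/r<1/(d-1)$, set $\tilde Y=Y$ and $B_0=\emptyset$.

Otherwise $U$ is a cluster potential. Give each cluster $j+E$, with $j\in Q^\circ$ and $\emptyset\neq E\subset A$, the weight $g_E(\operatorname{diam}Y(j+E))$. Since $g_E(s+1)\le Cg_E(s)$, the total weight is at most $CN^d$.

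Put $t_l=n^l\kappa N$. A cluster meets at most $|A|$ of the zones $\{t_l<|Y|\le t_{l+1}\}$, $1\le l\le n$. Choose $l$ so that the clusters meeting zone $l$ have total weight at most $CN^d/n$. Let $\pi$ be the nearest-point projection onto the closed ball of radius $t_l$. Set
$$\tilde Y=\pi(Y),\qquad B_0=\{|Y|>t_l\}.$$
Then $|B_0|\le N^d/n$ and $|\tilde Y|\le n^n\kappa N$.

The map $\pi$ increases no diameter. Consider a cluster that meets $B_0$ but not zone $l$. There are two possibilities.

- All its sites have $|Y|>nt_l$. On that region $\pi$ is $(1/n)$-Lipschitz.
- It also has a site with $|Y|\le t_l$. Then its old diameter is at least $(n-1)t_l$, and its new diameter is at most $2t_l$.

In both cases the diameter is multiplied by at most $4/n$. By convexity, $g_E(4s/n)\le g_E(0)+4g_E(s)/n$. At most $C|B_0|$ clusters meet $B_0$, so their total new weight is at most $CN^d/n$. Adding $L$ and a perturbation bounded by $1$ changes weights by at most a constant factor. All other clusters are unchanged.

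Thus, under either alternative in (E), $\tilde X=L+\tilde Y$ and $B_0$ form a $(C/n)$-modification of $X$. Also $H(\tilde X)\le CN^d$ and $|\tilde Y|\le|Y|$.

**Step 2: good shells.** Put $\rho(i)=\operatorname{dist}(i,\mathbb Z^d\setminus Q)$ and $b=\lfloor N/n^2\rfloor$. For large $N$ we have $b>2R$ and $(n+1)b+R\le N/4$. Each site lies in at most two of the strips
$$\Sigma_k=\{kb-R\le\rho\le(k+1)b+R\},\qquad 1\le k\le n.$$
Choose $k$ with
$$\sum_{j\in\Sigma_k}U_j(\tilde X)\le CN^d/n.\tag{5.1}$$
By Markov's inequality, there is a set $G$ of at least $b/2$ integers $s\in(kb,(k+1)b]$ such that
$$\sum_{|\rho(i)-s|\le R}U_i(\tilde X)\le Cn^2N^{d-1},\qquad\sum_{|\rho(i)-s|\le R}|\tilde Y(i)|\le Cn^2\kappa N^d.\tag{5.2}$$
We claim that, if $\kappa$ is small in terms of $n$, then
$$\sum_{|\rho(i)-s|\le R}|\tilde Y(i)|^r\le n^{-2r}N^{d-1+r}\qquad(s\in G).\tag{5.3}$$

If we truncated in Step 1, this follows from $|\tilde Y|\le n^n\kappa N$. Otherwise, note that $\{|\rho-s|\le R\}$ is the union of boundedly many $(d-1)$-dimensional lattice cubes with sides between $N/2$ and $N$. Rescale such a cube to $[0,1]^{d-1}$, and let $y$ be the piecewise affine interpolant of $\tilde Y/N$ on it. By (A1) and (5.2),
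$$\|\nabla y\|_{L^p}^p\le Cn^2,\qquad\|y\|_{L^1}\le Cn^2\kappa .$$
Since $1/p-1/r<1/(d-1)$, the embedding $W^{1,p}\subset L^r$ is compact in dimension $d-1$. So $\|y\|_{L^r}\to0$ as $\kappa\to0$, uniformly over all $y$ with these bounds. The $L^r$ norm of $y$ is comparable to the normalised $\ell^r$ norm of its nodal values. This proves (5.3).

**Step 3: cut-off.** Define
$$\theta(i)=\frac{|\{s\in G:s\le\rho(i)\}|}{|G|},\qquad X'=L+\theta\tilde Y,\qquad B=B_0\cup\{\rho\le(k+1)b\}.$$
Then $|B|\le CN^d/n$, $X'=X$ off $B$, and $X'=L$ on $\{\rho\le kb\}\supset\partial Q$. Let $Z$ vanish off $B$, with $|Z|<1$. We split $H(X'+Z)$ into three parts.

The terms with $\rho(j)>(k+1)b+R$ sum to at most $H(\tilde X+Z\mathbf 1_{B_0})\le H(X)+CN^d/n$.

The terms with $\rho(j)<kb-R$ are each at most $C$, so they sum to at most $CN^d/n$.

For $j\in\Sigma_k$ and $i\in j+A$, write
$$X'(i)=\theta(j)\tilde X(i)+(1-\theta(j))L(i)+(\theta(i)-\theta(j))\tilde Y(i).$$
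We have $|\theta(i)-\theta(j)|\le2R/b$, and this difference vanishes unless $|\rho(i)-s|\le R$ for some $s\in G$. By (A2), (5.1) and (5.3),
$$\sum_{j\in\Sigma_k}U_j(X'+Z)\le\frac{CN^d}n+Cb^{1-r}n^{-2r}N^{d-1+r}\le\frac{C'N^d}n .$$
Adding the three parts proves the lemma. ∎

**Proposition 9.** *For every $F$ and $\delta>0$ there is $\kappa=\kappa(F,\delta)>0$ such that*
$$\limsup_{N\to\infty}N^{-d}\log\int_{\mathcal N_N(F,\kappa)}e^{-H}\,dX\le-W(F)+\delta .$$

*Proof.* Write $\mathcal N=\mathcal N_N(F,\kappa)$, with $\kappa\le1$. Lemma 4 with $t=N^{d+1}$ gives
$$\int\mathbf 1_{\mathcal N}\,e^{-aH}\,dX_B\le D_a^{|B|}e^{o(N^d)},\tag{5.4}$$
uniformly in $B\subset Q$ and in the values off $B$. Choose $M\ge1$ with $M/2-\log D\ge W(F)$. By (5.4) with $B=Q$ and $a=1/2$, the part $\{H>MN^d\}$ of the integral is at most $e^{-W(F)N^d+o(N^d)}$.

Apply Lemma 8 with $n$ so large that $\gamma=C_1/n\le1/2$. For $\partial Q\subset B\subset Q$ with $|B|\le\gamma N^d$, and a configuration $x$ on $Q\setminus B$, put
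$$z_B(x)=\int_{\text{clamped to }L}e^{-H(x,X_B)}\,dX_B.$$
Then $\int z_B(x)\,dx=\Xi_N(F)$. Integrating over the perturbations $Z$ in Lemma 8 shows that $\mathcal N\cap\{H\le MN^d\}$ is covered by the Borel sets
$$\mathcal E_B=\Big\{X\in\mathcal N:\ H(X)\le MN^d,\ \ e^{-H(X)}\le\omega^{-|B|}e^{\gamma N^d}z_B(X|_{Q\setminus B})\Big\}.$$
By (5.4) with $a=\gamma$, the fibre of $\mathcal E_B$ over any $x$ has volume at most $e^{\gamma MN^d}D_\gamma^{|B|}e^{o(N^d)}$. There are at most $(e/\gamma)^{\gamma N^d}$ sets $B$. Hence
$$\int_{\mathcal N\cap\{H\le MN^d\}}e^{-H}\le\Xi_N(F)\exp\big(C\gamma\log(1/\gamma)N^d+o(N^d)\big),$$
with $C$ independent of $n$. Choose $n$ so that $C\gamma\log(1/\gamma)\le\delta$. ∎

## 6. Proof of Theorem 1

### Exponential tightness

Let $X$ be clamped to $u^\varepsilon$. Use (A1) at the sites of $\Omega_\varepsilon^\circ$, (2.1) at the other sites, and Poincaré's inequality. This gives
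$$\|\Pi_\varepsilon X\|_{W^{1,p}(\mathbb R^d)}^p\le C\big(1+\varepsilon^dH_{\Omega_\varepsilon}(X)\big),\tag{6.1}$$
where $C$ also depends on $u$ and $\Omega$. By Lemma 4,
$$\int_{\text{clamped}}\mathbf 1\{H_{\Omega_\varepsilon}>M\varepsilon^{-d}\}\,e^{-H_{\Omega_\varepsilon}}\le e^{-M\varepsilon^{-d}/2}D^{|\Omega_\varepsilon|}.\tag{6.2}$$
Proposition 6 also gives
$$\liminf_{\varepsilon\to0}\varepsilon^d\log|\mathcal Z_\varepsilon|\ge-\mathcal F(u)>-\infty.\tag{6.3}$$
So the complement of a large closed ball $K\subset W^{1,p}(\Omega)$ has exponentially small mass under both $\mathcal Z_\varepsilon$ and $\mu_\varepsilon$, at an arbitrarily large rate.

The weak and $L^1$ topologies agree on $K$ and make it compact. If $\mathcal C$ is closed in one topology, then $\mathcal C\cap K$ is closed in both. If $\mathcal O$ is open in one, then $\mathcal O\cup K^c$ is open in both. Thus each large deviation bound is equivalent in the two topologies, and we work in $L^1$.

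### The upper bound

**Proposition 10.** *Assume (E). For every $v\in W^{1,p}(\Omega)$,*
$$\lim_{\sigma\to0}\limsup_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(v,\sigma))\le-\mathcal F(v).$$

*Proof.* Suppose first that $v\notin u+W_0^{1,p}$, and fix $M$. For small $\sigma$ and $\varepsilon$, no clamped $X$ with $H_{\Omega_\varepsilon}(X)\le M\varepsilon^{-d}$ has $\Pi_\varepsilon X\in\mathcal B(v,\sigma)$. Otherwise (6.1) would yield a map in $W^{1,p}(\mathbb R^d)$ equal to $v$ in $\Omega$ and to $u$ outside, forcing $v-u\in W_0^{1,p}(\Omega)$. Now use (6.2) and let $M\to\infty$.

Next let $v\in u+W_0^{1,p}$, and fix $M,\delta>0$. Put $g=\min\{W(\nabla v),M\}$. Almost every $x$ is a Lebesgue point of $g$ and a point of $L^1$-differentiability of $v$. The latter means that $\int_S|v-\ell_x|=o(h^{d+1})$ for the cube $S$ of side $h$ centred at $x$, where $\ell_x(y)=v(x)+\nabla v(x)(y-x)$.

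Vitali's covering theorem therefore gives finitely many disjoint closed cubes $S_k\subset\Omega$, of sides $h_k$, and affine maps $\ell_k$ with gradients $F_k$, such that
$$\Big|\Omega\setminus\bigcup S_k\Big|<\delta,\qquad |S_k|W(F_k)\ge\int_{S_k}(g-\delta),\qquad C_d\int_{S_k}|v-\ell_k|\le\tfrac14\kappa_kh_k^{d+1}.$$
Here $\kappa_k=\kappa(F_k,\delta)$ comes from Proposition 9, and $C_d$ is the constant in the next display.

Choose translates $\Lambda_k\subset\varepsilon^{-1}S_k$ of $Q_{N_k}$, with $N_k=\lfloor h_k/\varepsilon\rfloor$. Equivalence of norms on each simplex gives
$$\varepsilon^{d+1}\sum_{i\in\Lambda_k}|X(i)-\varepsilon^{-1}\ell_k(\varepsilon i)|\le C_d\int_{S_k}|\Pi_\varepsilon X-\ell_k| .$$
So for small $\sigma$ and $\varepsilon$, the condition $\Pi_\varepsilon X\in\mathcal B(v,\sigma)$ forces $X|_{\Lambda_k}\in\mathcal N_{N_k}(F_k,\kappa_k)$, up to fixed translations of the lattice and the target.

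Put $\Gamma=\Omega_\varepsilon\setminus\bigcup\Lambda_k$. Then
$$H_{\Omega_\varepsilon}\ge\sum_kH_{\Lambda_k}+\sum_{j\in\Gamma\setminus\partial\Omega_\varepsilon}U_j.$$
Integrate first over $X_\Gamma$ using Lemma 4, and then apply Proposition 9 to each cube. This yields
$$\limsup_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(v,\sigma))\le\delta\log D-\int_{\bigcup S_k}(g-2\delta).$$
Let $\sigma\to0$. Since $g$ is bounded, we may then let $\delta\to0$, and finally $M\to\infty$. ∎

### Conclusion

By Theorem 2, (NG) holds in cases (a)–(e). Assume (NG), let $\mathcal F(v)<\infty$, and take the corresponding $v_n$. Since $\mathcal B(v_n,\sigma/2)\subset\mathcal B(v,\sigma)$ for large $n$, the bound (3.1) extends to $v$. Together with Proposition 10, this gives, for every $v$,
$$\lim_{\sigma\to0}\liminf_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(v,\sigma))=\lim_{\sigma\to0}\limsup_{\varepsilon\to0}\varepsilon^d\log\mathcal Z_\varepsilon(\mathcal B(v,\sigma))=-\mathcal F(v).$$

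This identity shows that $\mathcal F$ is lower semicontinuous. Its sublevel sets are bounded in $W^{1,p}$ by (2.3), hence compact. The identity also gives the lower bound for $\mathcal Z_\varepsilon$ on open sets and, by finite covering, the upper bound on compact sets. Exponential tightness extends the upper bound to closed sets.

Applying both bounds to the whole space gives $\varepsilon^d\log|\mathcal Z_\varepsilon|\to-\min\mathcal F$. Dividing by $|\mathcal Z_\varepsilon|$ proves Theorem 1. ∎

## 7. Proof of Theorem 3

Here $d=m=2$, $p=5/4$ and $r=3$.

### The potential

Put $x_0=2$ and $x_{n+1}=x_n^{5/2}$. For $n\ge1$ let $\alpha_n=1/x_{n-1}$ if $n$ is odd, and $\alpha_n=x_{n-1}$ if $n$ is even. Regard the columns of a $2\times2$ matrix $F$ as complex numbers $a,b$, and define
$$V_n=\{F:\alpha_n^{1/2}a+\mathrm i\,\alpha_n^{-1/2}b=0\}.$$
Each plane $V_n$ is invariant under left multiplication by $SO(2)$. Moreover,
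$$(\alpha_n+\alpha_n^{-1})\operatorname{dist}(F,V_n)^2=|\alpha_n^{1/2}a+\mathrm i\,\alpha_n^{-1/2}b|^2=\alpha_n|a|^2+\alpha_n^{-1}|b|^2-2\det F.$$
Therefore
$$-\det F\le x_{n-1}\operatorname{dist}(F,V_n)^2.\tag{7.1}$$

Define
$$\psi(F)=\sup_{n\ge1}\min\big\{(\operatorname{dist}(F,V_n)-2x_{n-1})_+,\ x_n\big\},\qquad\Phi(F)=|F|^{5/4}+\psi(F)^3 .$$
Each term in the supremum vanishes at $0$, is $1$-Lipschitz and $SO(2)$-invariant, and has convex sublevel sets. So $\psi$ has the same properties. In particular,
$$\psi(sF+(1-s)F'+Z)\le\max\{\psi(F),\psi(F')\}+|Z|.\tag{7.2}$$

Let $A=\{0,\pm e_1,\pm e_2\}$. Let $\nabla^\pm X$ be the matrix with columns $\pm(X(\pm e_k)-X(0))$, $k=1,2$, and set
$$U(X)=\tfrac12\big(\Phi(\nabla^+X)+\Phi(\nabla^-X)\big).$$
This potential is continuous and frame-indifferent. It satisfies (A1) with $p=5/4$ and, by (7.2), it satisfies (A2) with $r=3$.

### Bounds on the free energy

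Given $F$, put $t=\max\{\psi(F),x_0\}$, and let $n\ge1$ be minimal with $\psi(F)<x_n$. Then $x_{n-1}\le t$ and $\operatorname{dist}(F,V_n)\le2x_{n-1}+\psi(F)\le3t$. By (7.1), $-\det F\le9t^3$. Hence
$$\Phi(F)\ge-\tfrac19\det F-8.$$

As in the non-convexity example of [KL], we use that the determinant is a discrete null Lagrangian. Let $X$ be clamped to $L_F$ on $Q_N$, and extend it by $L_F$. The triangles $j\pm\operatorname{conv}\{0,e_1,e_2\}$, $j\in\mathbb Z^2$, tile the plane. The piecewise affine interpolant $\hat X$ on this tiling has gradients $\nabla^\pm X(j+\cdot)$.

Since $\hat X(x)-Fx$ has compact support, $\int(\det\nabla\hat X-\det F)=0$. By (2.1), the triangles with $j\notin Q_N^\circ$ contribute $O(N)$ to this integral. Thus $W_0(F)\ge-\frac19\det F-8$, and Lemma 5 gives
$$-\tfrac1{18}\det F-C\le W(F)\le C(1+\Phi(F)).\tag{7.3}$$

### A staircase laminate

Put $y_n=x_n/x_{n-1}=x_n^{3/5}$, so that $x_{n-1}\le y_n\le x_n$. Define
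$$\begin{aligned}
&n\text{ odd:}&&F_n=\operatorname{diag}(x_n,-x_{n-1}),&&G_n=\operatorname{diag}(x_n,y_n);\\
&n\text{ even:}&&F_n=\operatorname{diag}(x_{n-1},-x_n),&&G_n=\operatorname{diag}(-y_n,-x_n).
\end{aligned}$$
Then $G_n-F_{n+1}$ has rank one, and
$$F_n=(1-\theta_n)G_n+\theta_nF_{n+1},\qquad\theta_n=\frac{y_n+x_{n-1}}{y_n+x_{n+1}}\le2x_n^{-19/10}.$$
Since $(x_{n+1}/x_n)^p=x_n^{15/8}$ and $15/8<19/10$,
$$2\theta_nx_{n+1}^p\le\tfrac12x_n^p\qquad\text{for all large }n.\tag{7.4}$$

The matrices $F_n$ have large free energy. Indeed, $-\det F_n=x_nx_{n-1}=x_n^{7/5}$, so
$$W(F_n)\ge\tfrac1{18}x_n^{7/5}-C.\tag{7.5}$$

The matrices $G_n$ have much smaller free energy. Consider the $k$-th term in the definition of $\psi(G_n)$:

- for $k<n$ it is at most $x_{n-1}$;
- for $k=n$ it vanishes, because $G_n\in V_n$;
- for $k>n$ it vanishes, because $|G_n|\le2x_n\le2x_{k-1}$.

So $\psi(G_n)^3\le x_{n-1}^3=x_n^{6/5}\le x_n^p$. By (7.2) and (7.3),
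$$W(G_n+Z)\le Cx_n^p\qquad(|Z|\le1).\tag{7.6}$$

We use the standard lamination lemma [MŠ, Lemma 3.1] in the following form. Suppose $A_1-A_2$ has rank one and $(1-\theta)A_1+\theta A_2=0$, with $0<\theta<1$. Let $O$ be bounded and open, and let $\delta>0$. Then there are a Lipschitz map $\varphi$ vanishing outside $O$, and disjoint open sets $O',O''\subset O$ covering $O$ up to a null set, such that
$$|\nabla\varphi-A_1|<\delta\text{ on }O',\qquad|\nabla\varphi-A_2|<\delta\text{ on }O'',\qquad|O''|\le2\theta|O|.$$

Fix a large $n$ and put $O_n=(0,1)^2$. For $k=n,n+1,\dots$, apply the lemma on $O_k$ with
$$A_1=G_k-F_k,\qquad A_2=F_{k+1}-F_k,\qquad\delta=2^{-k}.$$
Call the result $\varphi_k,O_k',O_k''$, and put $O_{k+1}=O_k''$. By (7.4), $|O_k|x_k^p\le2^{n-k}x_n^p$. Consequently
$$\|\nabla\varphi_k\|_{L^p}^p\le C\big(|O_k|x_k^p+|O_{k+1}|x_{k+1}^p\big)\le C2^{n-k}x_n^p .$$
So $\phi_n=\sum_{k\ge n}\varphi_k$ converges in $W_0^{1,p}((0,1)^2)$.

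The sets $O_k'$ cover the square up to a null set, and $|F_n+\nabla\phi_n-G_k|\le1$ on $O_k'$. By (7.6),
$$\int_{(0,1)^2}W(F_n+\nabla\phi_n)\le C\sum_{k\ge n}|O_k|x_k^p\le Cx_n^{5/4}.$$
Comparing with (7.5), and using $7/5>5/4$, we obtain
$$\Delta_n:=W(F_n)-\int_{(0,1)^2}W(F_n+\nabla\phi_n)\longrightarrow\infty.\tag{7.7}$$

### Failure of the lower bound

Let $\Omega$, $u$ and $c_0$ be arbitrary. Fix an axis-parallel square $S\Subset\Omega$. For each large $n$, use a cut-off to choose $w\in u+W_0^{1,3}(\Omega)$ with $w(x)=F_nx$ on $S$.

Divide $S$ into small equal squares of side $h$, and add to $w$ a translate of $h\phi_n(\cdot/h)$ on each. The resulting maps $w_h\in u+W_0^{1,p}(\Omega)$ converge to $w$ in $L^1$ as $h\to0$, and
$$\mathcal F(w_h)=\mathcal F(w)-|S|\Delta_n.$$

Suppose the large deviation lower bound holds with $I=\mathcal F-c_0$. By the tightness argument in Section 6, we may take it to hold in the $L^1$ topology. Together with (6.3), it gives, for every $\sigma>0$,
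$$\liminf_{\varepsilon\to0}\varepsilon^2\log\mathcal Z_\varepsilon(\mathcal B(w,\sigma))\ge-\mathcal F(w)+|S|\Delta_n+c_0-\mathcal F(u).$$
Proposition 10 applies because $d=2$, and it forces $|S|\Delta_n\le\mathcal F(u)-c_0$. This contradicts (7.7) for large $n$. By Theorem 1, (NG) must also fail. ∎

## References

- [APS] D. Aruta, F. Prinari, F. Solombrino, *Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth*, arXiv:2603.29465.
- [BC] M. Briane, J. Casado-Díaz, *A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian*, J. Differential Equations 260 (2016).
- [BS] P. Bella, M. Schäffner, *Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations*, Comm. Pure Appl. Math. 74 (2021).
- [CGR] M. Cicalese, A. Gloria, M. Ruf, *From statistical polymer physics to nonlinear elasticity*, Arch. Ration. Mech. Anal. 236 (2020); arXiv:1809.00598.
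- [DGI] J.-D. Deuschel, G. Giacomin, D. Ioffe, *Large deviations and concentration properties for ∇φ interface models*, Probab. Theory Related Fields 117 (2000).
- [Fa] D. Faraco, *Milton's conjecture on the regularity of solutions to isotropic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003).
- [KL] R. Kotecký, S. Luckhaus, *Nonlinear elastic free energies and gradient Young-Gibbs measures*, Comm. Math. Phys. 326 (2014). Statement numbers refer to arXiv:1206.6009.
- [KRS] L. Koch, M. Ruf, M. Schäffner, *On the Lavrentiev gap for convex, vectorial integral functionals*, arXiv:2305.19934.
- [MŠ] S. Müller, V. Šverák, *Convex integration for Lipschitz mappings and counterexamples to regularity*, Ann. of Math. 157 (2003).
- [RS] M. Ruf, M. Schäffner, *New homogenization results for convex integral functionals and their Euler-Lagrange equations*, arXiv:2303.15337.
- [Ru] E. Runa, *Sobolev and SBV representation theorems for large volume limit Gibbs measures*, arXiv:1510.06980.
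- [Sh] S. Sheffield, *Random surfaces*, Astérisque 304 (2005).
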